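# Nonlinear stability of the flocking state of the kinetic Vicsek equation at every noise level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ordered equilibria of the spatially inhomogeneous Vicsek–Fokker–Planck equation of Degond and Motsch are linearly and nonlinearly stable. This holds in every dimension $n\ge2$, at every noise level, for local and nonlocal interactions, on every flat torus and on the whole space. The natural linearized energy is not monotone. We use generalized collision invariants to show that neutral modes nevertheless cannot occur at any nonzero wave number.

## 1. Introduction

The kinetic Vicsek equation of Degond and Motsch [DM], with constant alignment frequency, is
$$\partial_tf+v\cdot\nabla_xf=\nabla_v\cdot\big(\nabla_vf-\kappa f\,P_{v^\perp}\Omega_f\big),\qquad 
\Omega_f=\frac{K*J_f}{|K*J_f|},\qquad J_f=\int vf\,dv.\tag{1}$$
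Here $v\in\mathbb S^{n-1}$, the position $x$ lies in $\mathbb R^n$ or a flat torus, and $\kappa>0$ is the ratio of alignment to noise. The kernel $K$ is an even probability measure on $\mathbb R^n$ with finite second moment. The Dirac mass gives the local model. Rescaling $t$ and $x$ has set the speed and the diffusion coefficient to one.

The ordered, or flocking, states are $\rho M_\Omega$, where $\rho>0$, $\Omega\in\mathbb S^{n-1}$, and $M_\Omega$ is the probability density proportional to $e^{\kappa\Omega\cdot v}$. The problem is whether they are stable under perturbations that depend on $x$.

### Previous results

For solutions of (1) independent of $x$, well-posedness and convergence to equilibrium are due to Figalli, Kang and Morales [FKM] and Kang and Morales [KM].

In the inhomogeneous case, Gamba and Kang [GK] constructed global weak solutions under an a priori assumption that the flux does not vanish. Briant, Diez and Merino-Aceituno [BDM] developed a local Cauchy theory. Jiang, Xiong and Zhang [JXZ] studied the hydrodynamic limit on finite time intervals. In simulations, Griette and Motsch [GM] observed no bands for (1), but did observe them when $J/|J|$ is replaced by $J$.

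The strongest inhomogeneous stability theorems that I know concern such unnormalized variants.

* Merino-Aceituno, Schmeiser and Winter [MSW] treat a BGK model. They obtain stability of ordered states close to the bifurcation, on a sufficiently small torus. They list the Fokker–Planck case and the whole space as open directions.
* Gu and He [GH] prove convergence to the set of homogeneous states on $\mathbb T^2$. They need a smooth kernel, and alignment and noise that are weak compared with transport.
* Bouin and Frouvelle [BF] allow every torus and the whole space, but treat the disordered state below the threshold.

Thus the results on ordered states require transport to dominate collisions, which excludes long waves. As [MSW] explains, the obstacles are the lack of an entropy and of momentum conservation.

### New results

Let $e=e_n$ and $\mu=M_e\,dv$. Write $\langle\cdot\rangle$ for the $\mu$-average and $\|\cdot\|$ for the norm of $L^2(\mu)$. Put
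$$c=v_n,\qquad A=-\Delta_v-\kappa\nabla_vc\cdot\nabla_v.$$
The operator $A$ is self-adjoint, with Dirichlet form $D(g)=\langle|\nabla_v g|^2\rangle$. Let $\Pi$ and $P$ be the orthogonal projections onto
$$\mathcal V=\operatorname{span}(v_1,\dots,v_{n-1})\qquad\text{and}\qquad\mathcal N=\operatorname{span}(1)\oplus\mathcal V.$$
Linearizing (1) with $f=M_e(1+F)$ gives, at wave vector $k$, the operator
$$\mathcal L_k=-ik\cdot v-A\big(I-\widehat K(k)\Pi\big)$$
(see Section 6).

**Theorem 1.** For every $n\ge2$, $\kappa>0$ and $K$, there are $C,\beta>0$ such that, for all $k\in\mathbb R^n$ and $t\ge0$, with $k_\flat=\min(|k|,1)$,
$$\|e^{t\mathcal L_k}\|\le Ce^{-\beta k_\flat^2t},\qquad 
\|(I-P)e^{t\mathcal L_k}\|\le C\big(k_\flat e^{-\beta k_\flat^2t}+e^{-\beta t}\big).$$

Fix an integer $m>n/2$, and let $\|\cdot\|_m$ be the norm of $\mathcal H^m=H^m_xL^2_v(\mu)$.

**Theorem 2.** Let $n\ge2$, $\kappa>0$ and $K$ be arbitrary, and let $f_0=M_e(1+F_0)$.

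1. On any flat torus, if $\epsilon_0=\|F_0\|_m$ is small enough, then (1) has a global solution. For some $\rho_\infty$, $\Omega_\infty$ and $\beta>0$,
$$\|(f(t)-\rho_\infty M_{\Omega_\infty})/M_e\|_m\le C\epsilon_0e^{-\beta t}.$$
2. On $\mathbb R^n$, if $\epsilon_0=\|F_0\|_m+\|F_0\|_{L^1_xL^2_v}$ is small enough, then (1) has a global solution, and
$$\|f(t)/M_e-1\|_m\le C\epsilon_0(1+t)^{-n/4}.$$

In both cases $|K*J_f|$ stays bounded away from zero. The solution is unique among those with $F\in C_t\mathcal H^m$ and $\nabla_vF\in L^2_{t,\mathrm{loc}}\mathcal H^m$.

To my knowledge, these are the first stability results for the ordered states of (1) under inhomogeneous perturbations. The constants depend on $n,m,\kappa,K$ and the domain. I make no claim about large perturbations or about the unnormalized model.

### Method

Generalized collision invariants (GCIs) were introduced in [DM] to replace momentum conservation in hydrodynamic limits. Degond and Liu [DL] extended them to alignment with precession. They reduced the problem to a complex elliptic equation whose imaginary part is skew and so drops out of the energy identity.

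We apply this combination to the eigenvalue problem, where $ik\cdot v$ is the skew term. For shear modes, the GCI supplies a weight that restores dissipation. For sound modes, we compare the energy identity with the GCI identity and show that a neutral mode cannot satisfy both. All numerical inequalities below can be checked by hand.

## 2. Estimates for the equilibrium measure

For $N\ge2$, let $\mu_N$, $\langle\cdot\rangle_N$ and $A_N$ be the objects above on $\mathbb S^{N-1}$, with $c$ the last coordinate. On functions of $c$, $A_N$ acts as
$$B_N=-(1-c^2)\partial_c^2+\big((N-1)c-\kappa(1-c^2)\big)\partial_c.$$
Set $r_N=\langle c\rangle_N$ and $L_N=1/\langle v_1^2\rangle_N$. We abbreviate
$$s=v_1,\quad L=L_n,\quad L_*=L_{n+2},\quad r=r_n,\quad\bar c=r_{n+2},\quad Z=Ls^2,\quad\langle\eta\rangle_*=\langle Z\eta\rangle.$$
The symbols $\|\cdot\|_*$ and $\operatorname{Var}_*$ refer to the probability measure $Z\mu$.

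A function even in $s$ lifts to $\mathbb S^{n+1}$ on replacing $|s|$ by the length of a vector in $\mathbb R^3$. This identifies $Z\mu$ with $\mu_{n+2}$ and preserves lengths of gradients. With this identification,
$$A(s\eta)=s\mathcal A\eta,\qquad\mathcal A=A_{n+2}+n-1+\kappa c.$$
The form of $\mathcal A$ is
$$a(\eta)=\langle|\nabla\eta|^2+(n-1+\kappa c)|\eta|^2\rangle_*=L\,D(s\eta).$$
We call a function **even** if it is even in each of $v_1,\dots,v_{n-1}$.

We use the constants
$$\Lambda=L+\tfrac12,\quad S=2L-\tfrac12,\quad\lambda=\tfrac23(L+2),\quad\vartheta=\frac{2(L-1)}{L+2},\quad X^2=\frac\vartheta3,\quad\varepsilon^2=\frac{\vartheta^2}{4L}.$$
For $L\ge2$,
$$X^2\le\tfrac23,\qquad X^2\le L/9,\qquad\varepsilon^2\le\tfrac1{15}.\tag{2}$$
The last two inequalities are $L^2-4L+6\ge0$ and $L(L-\frac{11}2)^2+\frac{15}4(L-4)\ge0$.

**Lemma 3 (moments).**

1. $L>n$, $L_*>n+2$ and $1<L_*-L<2$. Also $\kappa\bar c=L-n$, $\kappa=L_*\bar c$ and $\kappa\le L-\frac12$.
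2. The number $\gamma=\kappa(r-\bar c)$ satisfies $0<\gamma\le\min(1,\vartheta)$, and $\kappa^2\operatorname{Var}c\le L$.
3. The number $\Theta=\operatorname{Var}Z$ satisfies $\vartheta\le\Theta\le2$, and $\operatorname{Var}_*Z\le3L/5$.

*Proof.* Under $\mu_N$, the density of $c$ is proportional to $(1-c^2)^{(N-3)/2}e^{\kappa c}$. Integration by parts gives $r_N=\kappa/L_N$. The identity $\langle|\nabla v_1|^2\rangle_N=\langle v_1A_Nv_1\rangle_N$ gives $L_N=N+\kappa r_{N+2}$.

Put $\gamma_N=\kappa(r_N-r_{N+2})$. It is a positive multiple of $\operatorname{Cov}_N(c,c^2)$. This covariance is positive because the conditional mean of $c$ given $|c|$ is the increasing function $|c|\tanh(\kappa|c|)$. Differentiating $r_N=\kappa/L_N$ in $\kappa$ gives $L_N\operatorname{Var}_Nc=1-\gamma_N$. Hence $0<\gamma_N<1$ and
$$L_{N+2}-L_N=2-\gamma_{N+2}\in(1,2).$$
Moreover $\kappa^2/L^2=r^2\le\langle c^2\rangle\le1-1/L$. This proves part 1 and the bound on $\operatorname{Var}c$.

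If $L\ge4$, then $\gamma<1\le\vartheta$. If $L\le4$, then $\gamma=(L-n)(L_*-L)/L\le2(L-2)/L\le\vartheta$.

The lifting gives $\langle Z^2\rangle=3L/L_*$ and $\langle Z^3\rangle=15L^2/(L_*L_{n+4})$. The bounds on $\Theta$ follow. Since $L_*>4$,
$$\operatorname{Var}_*Z\le3L\,\frac{(L_*-1)(2L_*-3)}{L_*^2(L_*+1)}\le\frac{3L}5.\qquad\square$$

We use Barta's classical ground-state argument. For smooth real $p(c)$, writing $\eta$ as a multiple of $\exp(-\int p\,dc)$ and integrating by parts gives
$$\langle|\nabla\eta|^2+j\kappa c|\eta|^2\rangle_N\ge\langle V_{N,j}[p]\,|\eta|^2\rangle_N,\tag{3}$$
where
$$V_{N,j}[p]=j\kappa c-(N-1)cp+(1-c^2)\big(p(\kappa-p)+p'\big).$$
Consequently, if $0\le i\le j\le N-1-i$ and $t\ge0$, then
$$G:=(i\kappa-t)\big((N-1-i)\kappa+t\big)-N(N-1)t\ge0
\quad\Longrightarrow\quad A_N+j\kappa c\ge t.\tag{4}$$
Indeed, take $p=(j\kappa-tc)/(N-1)$. Its values lie in $[p_-,\kappa-p_-]$, where $p_-=(i\kappa-t)/(N-1)$. Thus $p(\kappa-p)\ge Nt/(N-1)$, and $V_{N,j}[p]\ge t$. In particular, $t=0$ is always allowed.

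**Lemma 4 (spectral gaps).** For all $g$ and all even $\eta$,
$$\operatorname{Var}g\le\tfrac2LD(g),\qquad\operatorname{Var}_*\eta\le\Lambda^{-1}\langle|\nabla\eta|^2\rangle_*\le\langle s^2|\nabla\eta|^2\rangle.$$

*Proof.* Decompose into spherical harmonics of degree $\ell$ in $(v_1,\dots,v_{N-1})$. For $\ell\ge1$, factoring out a harmonic polynomial turns $A_N$ into
$$B_{N+2\ell}+\ell(\ell+N-2)+\ell\kappa c.$$
The bottom of the spectrum increases with $\ell$, since the angular part of the Dirichlet form does. For $\ell=0$, the derivative of a nonconstant eigenfunction is an eigenfunction of $B_{N+2}+N-1+2\kappa c$ with the same eigenvalue.

We apply (4), using $\kappa^2=L_*(L-n)\ge(L+1)(L-n)$. In each case we may assume that the required $t$ is positive.

*The gap of $\mu_n$.* We need (4) with $N=n+2$, $i=1$, $j\in\{1,2\}$ and $t=L/2-n+1$. Here
$$G=n\kappa^2-(n-1)\kappa t-t^2-(n+1)(n+2)t,\qquad\kappa^2\ge4t^2+6(n-1)t.$$
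For $n\ge3$, using $\kappa t\le\kappa^2/2$ gives $G\ge0$. For $n=2$ we also have $\kappa^2\ge8t$, hence $\kappa^2\ge2t^2+7t$. Then $\kappa t\le\kappa^2/8+2t^2$ gives $G\ge\frac{15}8\kappa^2-3t^2-12t\ge0$.

*The gap of $\mu_{n+2}$.* Lifts of even functions contain only even $\ell$. We use $2\kappa t\le\kappa^2+t^2$.

For $\ell=0$, take $N=n+4$, $i=j=2$ and $t=L-n-\frac12$. Then $\kappa^2\ge(t+\frac12)(t+n+\frac32)$, so
$$G\ge\tfrac{3n+5}2\kappa^2-\tfrac{n+1}2t^2-(n+3)(n+4)t\ge4t^2-8t+\tfrac{77}8>0.$$
For $\ell=2$, take $N=n+6$, $i=j=2$ and $t=L-2n-\frac72$. Then $\kappa^2\ge t^2+(3n+8)t$, so
$$G\ge\tfrac{3n+11}2\kappa^2-\tfrac{n+3}2t^2-(n+5)(n+6)t\ge0.\qquad\square$$

**Lemma 5.** If $\eta$ is real and even, and $\langle\eta\rangle_*=0$, then
$$a(\eta)\ge\lambda\|\eta\|_*^2,\qquad\kappa|\langle c\eta\rangle_*|\le Xa(\eta)^{1/2},\qquad\kappa|\langle c\eta\rangle_*|\,\|\eta\|_*\le\varepsilon\,a(\eta).$$

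*Proof.* By (4), $A_{n+2}+(n+1)\kappa c\ge0$. Applying this to $\eta-\langle c\eta\rangle_*/\bar c$ gives
$$\kappa\langle c\eta^2\rangle_*\ge-\tfrac1{n+1}\langle|\nabla\eta|^2\rangle_*+W^2,\qquad W=\sqrt{L_*}\,|\langle c\eta\rangle_*|.$$
Put $\theta=(n+1)/\Lambda\le\frac65$ and $\lambda_n=n-1+n/\theta\ge\lambda$. By Lemma 4,
$$a(\eta)\ge\lambda_n\|\eta\|_*^2+W^2.$$
This proves the first claim.

Lemma 4 applied to $c$ gives $L_*\operatorname{Var}_*c\le\theta$, so $W\le\sqrt\theta\|\eta\|_*$. Also $\kappa|\langle c\eta\rangle_*|=\sqrt{L-n}\,W$, and $u\mapsto u+\lambda_n/u$ decreases on $(0,\sqrt\theta]$. The other two claims therefore hold with the constants
$$X_1^2=\frac{(L-n)\theta}{\lambda_n+\theta},\qquad\varepsilon_1^2=\frac{(L-n)\theta}{(\lambda_n+\theta)^2}.$$
It remains to check $X_1\le X$ and $\varepsilon_1\le\varepsilon$.

For $n=2$, put $l=L-2$ and $h=2l^2+13l+29$. Then $X_1^2=9l/h$ and $\varepsilon_1^2=27l(l+\frac52)/h^2$. The two inequalities follow from
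$$2(l+1)h-27l(l+4)=4l^3+3(l-4)^2+10$$
and
$$\begin{aligned}&(l+1)^2h^2-27l(l+\tfrac52)(l+2)(l+4)^2\\&\qquad=4l^6+l\,(33l^4-163l^2+276)+(\tfrac{111}2l^4-390l^2+841).\end{aligned}$$
Both brackets in the last line are quadratics in $l^2$ with negative discriminant.

For $n\ge3$, write $1/\theta=(7+u)/8$ with $u\ge0$. Then $L-n\le(n+1)u/8$ and $L\ge3+u/2$. Since $\theta+1/\theta\ge2$, we also have $\lambda_n+\theta\ge(n+1)(1+\frac1{2\theta})$. Hence
$$X_1^2\le\frac{16u}{(u+7)(u+23)},\qquad L\varepsilon_1^2\le\frac{32u}{(u+23)^2},\qquad\vartheta\ge\frac{2(u+4)}{u+10}.$$
It suffices that
$$24u(u+10)\le(u+4)(u+7)(u+23),\qquad32u(u+10)^2\le(u+4)^2(u+23)^2.$$
Both hold coefficient by coefficient. $\square$

## 3. Generalized collision invariants

By (4), $\mathcal A\ge n-1$. Let $w=\mathcal A^{-1}1$. It is a smooth function of $c$, and it is positive by the maximum principle. The functions $wv_j$, $j<n$, are the GCIs. They satisfy $A(wv_j)=v_j$, and hence
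$$\langle wv_j\,A(I-\Pi)g\rangle=0\quad\text{for all }g.$$
Put $\nu=1/\langle w\rangle_*$ and $\chi=1-\nu w$. Then $\langle\chi\rangle_*=0$ and $\mathcal A\chi=n-1+\kappa c-\nu$. In particular $\chi\ne0$, and
$$a(\eta,\chi)=\kappa\langle c\eta\rangle_*\quad\text{whenever }\langle\eta\rangle_*=0.\tag{5}$$
Since $\langle w\rangle_*=L\langle sA^{-1}s\rangle$, Lemmas 4 and 5 give
$$\nu\ge L/2\ge1,\qquad a(\chi)\le X^2,\qquad\|\chi\|_*\le\varepsilon.\tag{6}$$

The function $\chi$ measures the failure of the energy method. For the local model and $g=s(1-\chi/2)$, one finds $\operatorname{Re}\langle\bar g\mathcal L_kg\rangle=a(\chi)/(4L)>0$.

**Lemma 6.** If $h$ is odd in some $v_j$, $j<n$, then
$$\operatorname{Re}\langle w\bar h\,Ah\rangle\ge\tfrac{n-1}2\langle w|h|^2\rangle.$$

*Proof.* Differentiating $\mathcal Aw=1$ gives
$$(B_{n+4}+2n+3\kappa c)(-w')=\kappa w,\qquad(B_{n+4}+2n+\kappa c)(\kappa w+w')=\kappa(1+nw).$$
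Both operators are positive definite by (4). By the maximum principle, $p=-w'/w$ satisfies $0\le p\le\kappa$.

Write $V=n-1+V_{n+2,1}$. Then
$$V[0]=n-1+\kappa c,\qquad V[p]=1/w,\qquad V[\kappa]=n-1-n\kappa c.$$
Let $\tilde p$ be the average of $0,p,\kappa$ with weights $\frac12,\frac12-\frac1{2n},\frac1{2n}$. Then $V[\tilde p]$ is the weighted average of these three potentials, plus $(1-c^2)$ times the weighted variance of $0,p,\kappa$.

The average is at least $(n-1)/2$. The variance is at least $p^2/4$, because half the weight is at $0$ and half is at values $\ge p$.

Now apply (3) to $H/v_j$, where $H=\sqrt w\,h$, and use
$$\operatorname{Re}\langle w\bar hAh\rangle=D(H)-\tfrac14\langle(1-c^2)p^2|H|^2\rangle.\qquad\square$$

## 4. The obstruction to neutral sound modes

For $z\in\mathbb R$ and $y\ge0$, put
$$q=z+y\kappa(c-\bar c),\qquad Q=\max|q|.$$
Lemma 3 gives $\kappa(1+\bar c)\le S-2$ and $\kappa(1-\bar c)=L_*\bar c(1-\bar c)\le(L+2)/4$. Thus
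$$|q-z|\le(S-2)y,\qquad q\le z+(L+2)y/4.\tag{7}$$

**Lemma 7.** Let $\xi\neq0$ and $E$ be even, with $\langle\xi\rangle_*=0$. If
$$y\big(a(\xi)+D(E)\big)\le\langle q|\xi|^2\rangle_*+\operatorname{Re}\langle E\bar\xi\rangle_*,\tag{8}$$
then $Sy^2-yz\le\frac14$.

*Proof.* Use $n-1+\kappa\bar c=L-1$, $S=\Lambda+L-1$ and Lemma 4. Then (8) yields
$$(Sy-z)\|\xi\|_*^2+yD(E)\le\|\xi\|_*D(E)^{1/2}.$$
Multiply by $y$ and complete the square. $\square$

**Proposition 8.** There are no real even smooth functions $\eta_1,\eta_2,E_1,E_2$ with $\langle\eta_1\rangle_*=\langle\eta_2\rangle_*=0$, and numbers $p_1,p_2,p_3\ge0$ with sum at most $1$, such that

* **(a)** $\|\eta_1\|_*\le\varepsilon p_1$, $\ D(E_1)\le X^2p_1p_2$, and $0\le-\kappa\langle c\eta_1\rangle_*\le X^2$;
* **(b)** $a(\eta_2)+D(E_2)=-p_3\langle(q\eta_2+E_2)\chi\rangle_*$;
* **(c)** $Sy^2-yz\le\max(\frac14,\frac{z^2}8)$;
* **(d)** $z+\langle E_1\rangle_*=-\kappa\langle c\eta_2\rangle_*-y\kappa\langle c\eta_1\rangle_*$;
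* **(e)** $AE_2=-qE_1-Z(1+\eta_1)$.

*Proof.* Suppose they exist. Put $t=\max(1,5|z|/7)$, $\tilde y=y/t$, $\tilde z=z/t$ and $W=\sqrt{L+2}\ge2$. Then $|\tilde z|\le\frac75$, and (c) gives
$$S\tilde y^2-\tilde y\tilde z\le\tfrac14.\tag{9}$$

**Step 1: bounds on $y$ and $Q$.** We claim that
$$y\sqrt L\le\tfrac67t,\qquad Q^2\le t^2(L+2),\qquad Q^2\le\tfrac34t^2(L+2)\ \text{ if }z<0.\tag{10}$$

By (9), $Y=S\tilde y$ satisfies
$$Y^2-\tfrac75Y\le\tfrac S4=\tfrac12W^2-\tfrac98<W^2-\tfrac75W.$$
Hence $S\tilde y\le W$. The first claim follows from $W\sqrt L\le L+1\le6S/7$.

If $z\ge0$, then (7) and $W^2/S\le8/7$ give $-W\le q/t\le\frac7{10}W+\frac27W\le W$.

If $z<0$, put $T=S-2$. By (7) and (9),
$$(Q/t)^2\le(|\tilde z|+T\tilde y)^2\le\tfrac38T+\tilde z^2+\tfrac12T\tilde y|\tilde z|-\tfrac12T^2\tilde y^2\le\tfrac38T+\tfrac98\tilde z^2\le\tfrac34(L+2).$$

**Step 2: bounds on $\eta_2$ and $E_2$.** Put
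$$\alpha_1^2=a(\eta_2),\quad\alpha_2^2=\langle s^2|\nabla E_2|^2\rangle,\quad\alpha_3^2=\langle(1-s^2)|\nabla E_2|^2\rangle,\quad N=\varepsilon\sqrt{1+Q^2/\lambda}.$$
By (b), (6), and Lemmas 4 and 5,
$$\alpha_1^2+\alpha_2^2+\alpha_3^2\le p_3\varepsilon\big(Q\alpha_1/\sqrt\lambda+\alpha_2\big)\le p_3N\sqrt{\alpha_1^2+\alpha_2^2}.$$
Therefore
$$\alpha_1\le p_3N,\qquad\alpha_3\le p_3N/2.\tag{11}$$

**Step 3: $t=1$.** Let $\rho=\langle E_1\rangle$. By (2) and (10), $N^2\le t^2/6$. Thus $\kappa|\langle c\eta_2\rangle_*|\le X\alpha_1\le p_3t/3$. Next,
$$\operatorname{Var}E_1\le\frac{2\vartheta}{3L}p_1p_2\le\tfrac29p_1p_2\le\tfrac1{18},\tag{12}$$
so $|\langle E_1\rangle_*-\rho|=|\operatorname{Cov}(Z,E_1)|\le(p_1+p_2)/3$. Now (d) gives
$$-t/3\le z+\rho\le t/3+yX^2,\qquad yX^2=\tfrac23y\sqrt L\,\varepsilon\le0.15\,t.\tag{13}$$
Averaging (e) gives $\langle qE_1\rangle=-1$, and $\langle q\rangle=z+\gamma y$. By Lemma 3, (10) and (12),
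$$|(z+\gamma y)\rho+1|=y\kappa|\operatorname{Cov}(c,E_1)|\le0.21\,t.\tag{14}$$

Suppose $t>1$, so that $|z|=1.4\,t$.

* If $z>0$, then $z+\gamma y\ge1.4\,t$, and (13) gives $\rho\le-0.91\,t$.
* If $z<0$, then (9) gives $y\le0.18\,t$, so $|z+\gamma y|\ge1.22\,t$. Also (13) gives $\rho\ge1.06\,t$.

In both cases $|(z+\gamma y)\rho|\ge1.27\,t^2$, contradicting (14). So $t=1$.

**Step 4: the contradiction.** Test (e) against $Z-1$. Since $\langle q(Z-1)\rangle=-\gamma y$,
$$\Theta=\gamma y\rho-\langle\eta_1Z\rangle_*-\langle q(Z-1)(E_1-\rho)\rangle-\langle\nabla E_2\cdot\nabla Z\rangle.$$
By Lemma 3, (11), (12) and $|\nabla Z|=2L|s|\sqrt{1-s^2}$,
$$\begin{aligned}
|\langle\eta_1Z\rangle_*|&\le\varepsilon p_1\sqrt{3L/5}\le0.39\,\vartheta p_1,\\
|\langle q(Z-1)(E_1-\rho)\rangle|&\le\Theta Q\sqrt{2p_1p_2/(3L)},\\
|\langle\nabla E_2\cdot\nabla Z\rangle|&\le2\sqrt L\,\alpha_3\le\tfrac12\vartheta p_3\sqrt{1+Q^2/\lambda}.
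\end{aligned}$$
Dividing by $\Theta\ge\vartheta$ gives
$$1\le\frac\gamma\Theta y\rho+0.39\,p_1+Q\sqrt{\frac{2p_1p_2}{3L}}+\frac{p_3}2\sqrt{1+\frac{Q^2}\lambda}.\tag{15}$$

Suppose $z\ge0$. Then $\rho<0$ by (14). By (10), $Q^2\le2L$ and $Q^2/\lambda\le3/2$. The right side of (15) is at most
$$0.39\,p_1+0.58\,(p_1+p_2)+0.8\,p_3\le0.97.$$

Suppose $z<0$. By (9), (13) and $S\ge\frac72$,
$$y\rho\le\tfrac14+\tfrac y3-(S-\tfrac23)y^2\le\tfrac14+\tfrac1{102}<0.26.$$
Also $0<\gamma/\Theta\le1$, $Q^2\le3L/2$ and $Q^2/\lambda\le9/8$. Since $\sqrt{p_1p_2}\le0.345\,p_1+0.735\,p_2$ and $\frac12\sqrt{17/8}<0.735$, the right side of (15) is at most
$$0.26+0.735\,(p_1+p_2+p_3)\le0.995.$$
Both cases contradict (15). $\square$

## 5. Proof of Theorem 1

Treat $\tau=1-\widehat K(k)\in[0,2]$ as an independent parameter, and write
$$\mathcal L(k,\tau)=-ik\cdot v-A\big(I-(1-\tau)\Pi\big).$$
This is a bounded perturbation of $-A$. It has compact resolvent and smooth eigenfunctions. Uniformly in $k$ and $\tau$,
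$$\operatorname{Re}\langle\bar g\,\mathcal L(k,\tau)g\rangle\le-D(g)+C\|g\|^2.\tag{16}$$

By complex conjugation and an orthogonal map fixing $e$, we may assume $k=de_1+be$ with $b,d\ge0$. The operator then commutes with the reflections $v_j\mapsto-v_j$ for $2\le j<n$, and also for $j=1$ if $d=0$.

### 5.1. There are no imaginary eigenvalues for $k\neq0$

Suppose that $g\ne0$, $\omega\in\mathbb R$ and
$$A\big(g-(1-\tau)\Pi g\big)=-i(\omega+k\cdot v)g.\tag{17}$$
We may assume that $g$ has a definite parity under each of these reflections. If $\Pi g=0$, testing with $\bar g$ shows that $g$ is constant, and (17) forces $g=0$. So we can normalize $\Pi g=v_j$ for some $j<n$.

**Case 1: $\tau\ge1$.** Write $g=\nu wv_j+h$, so that $\Pi h=0$. Testing (17) with $\bar g$ and taking real parts gives
$$0=\frac{\tau\nu}L+D(h)-(1-\tau)\operatorname{Re}D(\chi v_j,h)\ge\frac{\nu-X^2/4}L>0.$$

**Case 2: $\tau<1$ and $g$ is odd in $v_j$.** Put $h=g-(1-\tau)v_j$. Testing with $w\bar g$ gives
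$$0=\operatorname{Re}\langle w\bar hAh\rangle+\tau(1-\tau)/L.$$
By Lemma 6, $h=0$. Then (17) forces $g=0$.

**Case 3: $\tau<1$, $d>0$, $\Pi g=s$, and $g$ is even in $v_2,\dots,v_{n-1}$.** Write
$$g=E/\sqrt L+s(1+\eta),\qquad E,\eta\text{ even},\qquad\langle\eta\rangle_*=0.$$
Put $\delta=d/\sqrt L$ and $q=(\omega+bc)/\delta$. This has the form used in Section 4, with $y=b/(\kappa\delta)$. With $\xi=\eta+\tau\chi$, equation (17) becomes
$$\mathcal A\xi+\tau\nu=-i\delta\,[\,q(1+\eta)+E\,],\tag{18}$$
$$AE=-i\delta\,[\,qE+Z(1+\eta)\,].\tag{19}$$
Split into real and imaginary parts as
$$\eta=\eta_1+i\delta\eta_2,\qquad\xi=\xi_1+i\delta\eta_2,\qquad E=E_1+i\delta E_2.$$
We verify (a)–(e) of Proposition 8. The imaginary part of (19) is (e). The imaginary part of the $*$-average of (18) is (d).

Test (18) with $1+\bar\eta$ in $Z\mu$, test (19) with $\bar E$ in $\mu$, and add. The sum of the right sides is purely imaginary. Using (5), we obtain
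$$a(\xi)+D(E)+\tau\nu=(1-\tau)R,\qquad R:=-\kappa\langle c\xi_1\rangle_*.\tag{20}$$
If $R=0$, then $\tau=0$, $\eta=0$ and $E$ is constant. Equation (19) would then make $s^2$ an affine function of $c$, which it is not. So $R>0$. Define
$$p'=\frac{a(\xi_1)}R,\quad p''=\frac{\tau\nu}R,\quad p_1=p'+p'',\quad p_2=\frac{D(E_1)}R,\quad p_3=\frac{\delta^2(a(\eta_2)+D(E_2))}R.$$
By (20), $p_1+p_2+p_3\le1$.

Lemma 5 gives $R\le X^2p'$ and $\|\xi_1\|_*\le\varepsilon p'$. Since $R\le1\le\nu$, we have $\tau\le p''$. Now (a) follows from (6), because
$$\eta_1=\xi_1-\tau\chi,\qquad D(E_1)=p_2R,\qquad-\kappa\langle c\eta_1\rangle_*=R+\tau a(\chi).$$

Test (18) with $\chi$ and take real parts. This gives $R=-\delta^2\langle(q\eta_2+E_2)\chi\rangle_*$, which yields (b).

Finally, test (18) with $\bar\xi$ and take imaginary parts:
$$yR=\langle q|\xi|^2\rangle_*+\operatorname{Re}\langle E\bar\xi\rangle_*-\tau\langle q\chi\xi_1\rangle_*.$$
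Here $|\langle q\chi\xi_1\rangle_*|\le Q\varepsilon^2\le Q/15$. If $y\nu\ge Q/15$, then (20) gives (8), and Lemma 7 gives (c). Otherwise (6) and (7) give $\frac{15}2Ly<|z|+2Ly$, so $y<2|z|/(11L)$. In that case
$$Sy^2-yz\le\tfrac{15}{121}z^2\le\tfrac18z^2.$$
So (c) holds in either case, contradicting Proposition 8.

### 5.2. Wave numbers bounded away from zero

We first show that $\sigma-\mathcal L(k,\tau)$ has a uniformly bounded inverse when $\operatorname{Re}\sigma\ge0$ and $|\sigma|+|k|$ is large. Otherwise there are unit vectors $g_l$ with
$$(\sigma_l-\mathcal L(k_l,\tau_l))g_l\to0,\qquad\operatorname{Re}\sigma_l\ge0,\qquad|\sigma_l|+|k_l|\to\infty.$$
By (16), the $g_l$ are bounded in $H^1$. A subsequence therefore converges in $L^2$ to a unit vector $g$. Divide the equation by $|\sigma_l|+|k_l|$ and pass to the limit along a further subsequence. We get $(\sigma_\infty+ik_\infty\cdot v)g=0$ with $(\sigma_\infty,k_\infty)\ne0$, which is impossible.

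Thus the eigenvalues in $\operatorname{Re}\sigma\ge0$ lie in a fixed bounded set, and there are none for large $|k|$. By Section 5.1, their total multiplicity is locally constant for $k\ne0$. It is therefore zero.

By compactness, for each $k_0>0$ the resolvent is uniformly bounded on $\operatorname{Re}\sigma\ge0$, $|k|\ge k_0$, $\tau\in[0,2]$.

We now use the quantitative Gearhart–Prüss theorem [HS]. If a Hilbert-space semigroup has norm at most $e^{C_0t}$, and its resolvent is bounded by $C_1$ on $\operatorname{Re}\sigma\ge0$, then its norm is at most $Ce^{-\beta t}$, with $C,\beta>0$ depending only on $C_0,C_1$. With (16), this proves Theorem 1 for $|k|\ge k_0$.

### 5.3. Small wave numbers

The kernel of $\mathcal L_0=-A(I-\Pi)$ is $\mathcal N$. The kernel of its adjoint is the GCI space $\operatorname{span}(1)\oplus w\mathcal V$. The bases
$$\{1,\sqrt L\,v_j\}\qquad\text{and}\qquad\{1,\sqrt L\,(1-\chi)v_j\}$$
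are biorthogonal, so $0$ is a semisimple eigenvalue. Any other eigenvalue $\sigma$ is negative, because $h=(I-\Pi)g\ne0$ satisfies $\sigma\|h\|^2=-D(h)$.

Write $k=\epsilon(de_1+be)$ with $b^2+d^2=1$, and $\tau=\epsilon^2\tilde\tau$. Since $K$ has finite second moment, $\tilde\tau$ lies in a fixed compact subinterval of $[0,\infty)$.

Apply the reduction process for a semisimple eigenvalue [Ka, Chapters II and VII] in each parity sector for $v_2,\dots,v_{n-1}$. The sector containing $v_j$, for $2\le j<n$, has one small eigenvalue. The sector containing $1$ and $s$ has two, and its reduced matrix is
$$-i\epsilon\begin{pmatrix}br&d/\sqrt L\\d/\sqrt L&bc_2\end{pmatrix}+O(\epsilon^2),\qquad c_2=\bar c-a(\chi)/\kappa<r.$$
The displayed symmetric matrix has distinct eigenvalues in every direction $(b,d)$. Hence, uniformly in $b,d,\tilde\tau$, the small eigenvalues have expansions
$$\sigma=i\epsilon\omega-\epsilon^2\mathcal D+O(\epsilon^3),\qquad\omega\in\mathbb R,$$
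with $\mathcal D$ continuous in these parameters. Their eigenprojections are bounded, and are within $O(\epsilon)$ of projections with range in $\mathcal N$. On the complementary spectral subspace, the analytic semigroup decays like $e^{-\beta t}$, uniformly for small $\epsilon$.

Both estimates of Theorem 1 now follow by compactness once we show that $\mathcal D>0$.

Put $\zeta=\omega+bc+ds$, and expand the eigenfunction as $g_0+i\epsilon g_1+\cdots$, with $g_0\in\mathcal N$ real. The corresponding limiting left eigenvector is $g_0^*=g_0-\chi\Pi g_0$. The first two orders give
$$A(I-\Pi)g_1=-\zeta g_0,\qquad\mathcal D\|g_0\|^2=\mathcal D_0+\tilde\tau\nu\|\Pi g_0\|^2,\qquad\mathcal D_0:=-\langle\zeta g_1g_0^*\rangle.$$
Adding an element of $\mathcal N$ from the same sector to $g_1$ does not change $\mathcal D_0$. So we may take $g_1$ real, with $Pg_1=0$. It is nonconstant because $\zeta g_0\ne0$. We show $\mathcal D_0>0$ in each of the three possible cases.

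* If $g_0=1$, which requires $d=0$, then $\mathcal D_0=D(g_1)>0$.
* If $g_0=v_j$, with $j\ge2$ or $d=0$, then $g_1$ is odd in $v_j$. Lemma 6 gives $\mathcal D_0=\nu\langle wg_1Ag_1\rangle>0$.
* Otherwise $d>0$, and we normalize $g_0=E_1/\sqrt L+s$ with $E_1$ constant.

In the last case, define $\delta$ and $q$ as in Section 5.1, and write $g_1=\delta(E_2/\sqrt L+s\eta_2)$. Then
$$\mathcal A\eta_2=-q-E_1,\qquad AE_2=-qE_1-Z,\qquad\langle\eta_2\rangle_*=0.$$
So (a), (d) and (e) hold with $\eta_1=0$ and $p_1=p_2=0$. By (5), $\eta_2=-y\chi$. Moreover,
$$\mathcal D_0=\frac{\delta^2}L\Big[a(\eta_2)+D(E_2)+\langle(q\eta_2+E_2)\chi\rangle_*\Big].$$
Suppose $\mathcal D_0\le0$. Then (b) holds for some $p_3\in(0,1]$. If $y=0$, then (c) is trivial. If $y>0$, multiplying the bracket by $y$ gives (8) for $(\eta_2,E_2)$, so (c) holds by Lemma 7. This contradicts Proposition 8, and Theorem 1 is proved. $\square$

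## 6. Proof of Theorem 2

### The perturbation equation

Put $j_F=\langle vF\rangle$ and $\Omega(j)=(re+j)/|re+j|$. Let $j_\perp$ be the component of $j$ orthogonal to $e$, and let $\nabla_v^*$ be the adjoint of $\nabla_v$ in $L^2(\mu)$. Since $\kappa/r=L$, we have $\kappa(j_F)_\perp\cdot v/r=\Pi F$. Thus (1) becomes
$$\partial_tF=\mathcal LF+\Gamma(K*j_F,F),$$
where $\mathcal L$ has symbol $\mathcal L_k$ and
$$\Gamma(j,F)=\kappa\nabla_v^*\Big[(1+F)\nabla_v\big((\Omega(j)-e)\cdot v\big)-r^{-1}\nabla_v(j_\perp\cdot v)\Big].$$
Near the origin, $\Gamma:\mathbb R^n\times L^2_v\to H^{-1}_v$ is smooth, is affine in $F$, and vanishes to second order.

By (16), the solution of $u'=\mathcal L_ku+N$ with $u(t_0)=0$ satisfies, uniformly in $k$,
$$\|u\|_{L^\infty(I;L^2_v)}+\|u\|_{L^2(I;H^1_v)}\le C\|N\|_{L^2(I;H^{-1}_v)}\tag{21}$$
on any interval $I=[t_0,t_1]$ of length at most one. Since $H^m_x$ is an algebra, a contraction argument gives a unique local solution in the stated class. It continues as long as $\|F\|_m$ stays small. Smallness also keeps $K*J_f$ uniformly close to $re$.

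### Straightening the manifold of equilibria

The equilibria $\rho M_\Omega/M_e-1$ form a smooth manifold with tangent space $\mathcal N$ at $0$. Locally it is a graph $\{U+\Phi(U):U\in\mathcal N\}$. The map $\Phi$ is smooth in $(U,v)$, and satisfies $P\Phi=0$ and $\Phi(U)=O(|U|^2)$.

Fix a Schwartz function $\varphi(x)$ of integral one. It serves to avoid a loss of derivatives. Set
$$U=\varphi*PF,\qquad g=F-\Phi(U),\qquad F^e=U+\Phi(U).$$
Then $U=\varphi*Pg$ and $F-F^e=g-U$. For each $x$, the function $F^e(x,\cdot)$ is an equilibrium, so $A\Phi(U)=\Gamma(j_{F^e},F^e)$. Consequently $\partial_tg=\mathcal Lg+N(g)$, where
$$\begin{aligned}
N(g)&=\mathcal R-\Phi'(U)\big[\varphi*P(\mathcal Lg+\mathcal R)\big],\\
\mathcal R&=-v\cdot\nabla_x\Phi(U)+\Gamma(K*j_F,F)-\Gamma(j_{F^e},F^e).
\end{aligned}$$

Define the seminorm
$$[g]=\|\nabla_xg\|_{m-1}+\|(I-P)g\|_m.$$
Both $|1-\widehat K|$ and $|1-\widehat\varphi|$ are at most $C\min(|k|,1)$. The operator $PA$ is bounded, and
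$$\mathcal Lg=-v\cdot\nabla_xg-A(I-P)g-A(\Pi g-K*\Pi g).$$
It follows that, for small $\|g\|_m$, each of
$$\nabla_xU,\qquad F-F^e,\qquad K*j_F-j_{F^e},\qquad\varphi*P\mathcal Lg$$
has $H^m_x$ norm at most $C[g]$.

Since $\Gamma$ and $\Phi$ vanish to second order, every term of $N(g)$ is a product of one of these quantities and a factor of $H^m_x$ norm $O(\|g\|_m)$. The algebra property and the Cauchy–Schwarz inequality give
$$\|N(g)\|_{H^m_xH^{-1}_v}+\|N(g)\|_{L^1_xH^{-1}_v}\le C\|g\|_m[g].\tag{22}$$

Let $\|u\|_Y=\|u\|_m+\sup_k\|\widehat u(k)\|$. Split Duhamel's formula into unit time intervals, and put $t_l=\min(l+1,t)$. By (21) and (22),
$$g(t)=e^{t\mathcal L}g(0)+\sum_{0\le l<t}e^{(t-t_l)\mathcal L}u_l,\qquad\|u_l\|_Y\le C\sup_{[l,t_l]}\|g\|_m[g].\tag{23}$$
Also $\|g(0)\|_Y\le C\epsilon_0$.

### The whole space

Theorem 1 and Plancherel's theorem give
$$\|e^{t\mathcal L}u\|_m\le C(1+t)^{-n/4}\|u\|_Y,\qquad[e^{t\mathcal L}u]\le C(1+t)^{-n/4-1/2}\|u\|_Y.$$
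Set
$$\mathcal E(T)=\sup_{t\le T}\Big((1+t)^{n/4}\|g\|_m+(1+t)^{n/4+1/2}[g]\Big).$$
Then $\|u_l\|_Y\le C\mathcal E(T)^2(1+l)^{-(n+1)/2}$. The exponent $(n+1)/2$ exceeds both $1$ and $n/4+1/2$. Summing in (23) therefore gives
$$\mathcal E(T)\le C\epsilon_0+C\mathcal E(T)^2.$$
For small $\epsilon_0$, continuity yields global existence and $\mathcal E\le C\epsilon_0$. Since $\|F\|_m\le C\|g\|_m$, part 2 follows.

### The torus

The nonzero wave numbers are bounded away from zero. Theorem 1 gives, for some $\beta>0$,
$$\|e^{t\mathcal L}u\|_m\le C\|u\|_m,\qquad[e^{t\mathcal L}u]\le Ce^{-2\beta t}\|u\|_m.$$
The same argument with $\mathcal E(T)=\sup_{t\le T}(\|g\|_m+e^{\beta t}[g])$ gives a global solution with $\|g\|_m\le C\epsilon_0$ and $[g]\le C\epsilon_0e^{-\beta t}$.

Let $\overline U(t)$ be the spatial mean of $Pg$. Poincaré's inequality gives $\|g-\overline U\|_m\le C[g]$. The equation for $g$ gives $|\overline U'|\le C[g]$. Hence $g$ and $U$ converge in $\mathcal H^m$, at rate $C\epsilon_0e^{-\beta t}$, to an element $U_\infty\in\mathcal N$ independent of $x$. So $F=g+\Phi(U)$ converges at the same rate to the equilibrium $U_\infty+\Phi(U_\infty)$. $\square$
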